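\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bL}{\mathbf L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fK}{\mathfrak K}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vare}{\varepsilon}
\newcommand{\varf}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[An almost isometrically universal Schur space]{An almost
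isometrically universal space with the Schur property and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable Banach space with the Schur property is constructed into which
every separable metric space embeds with distortion arbitrarily close to~$1$.
The embedding can even be chosen nonexpansive and such that each distance $t$
is shortened by at most $\eta(t)$, where $\eta$ is any positive nondecreasing
function given in advance. As applications, a problem of Proch\'azka and
S\'anchez-Gonz\'alez on universality with distortion less than~$2$ is solved
in the negative, and the linearization theorem of Godefroy and Kalton for
isometries is shown to fail under every such perturbation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}

Suppose that a Banach space $Y$ contains a copy of every separable metric
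space. What does this say about the linear subspaces of $Y$? The answer
depends on the accuracy of the copies. By Fr\'echet's embedding and the
Banach--Mazur theorem~\cite{BM} of 1933, the space $C[0,1]$ contains exact
copies. In 1974 Aharoni~\cite{Ah} found that the much smaller space $c_0$
contains bi-Lipschitz copies, and that their distortion cannot always be
below~$2$. The value $2$ was later attained by Kalton and Lancien~\cite{KL}.
For exact copies no such economy is possible. Godefroy and Kalton~\cite{GK}
showed in 2003 that a Banach space with a subset isometric to a separable
Banach space $X$ also has a subspace linearly isometric to $X$. The
isometrically universal spaces are therefore those which contain $C[0,1]$
linearly isometrically.

This leaves the distortions strictly between $1$ and $2$. Baudier, Freeman,
Schlumprecht and Zs\'ak~\cite{BFSZ} studied this range for $C(K)$-spaces, using
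the set $\Delta_k$ of points of the infinite Hamming cube with at most $k$
non-zero coordinates. They proved that an embedding of $\Delta_k$ into $C(K)$
with distortion below $\frac{k}{k-1}$ forces the $k$th derived set of $K$ to be
non-empty. Proch\'azka and S\'anchez-Gonz\'alez~\cite{PSG} developed this
method further. They showed that a Banach space which is universal with
distortion $D<2$ contains $\ell_1$, and that it contains $C[0,1]$ if it is a
$C(K)$-space. They then asked whether \emph{every} Banach space which is
universal with distortion $D<2$ contains a linear copy of each separable Banach
space, or at least of $c_0$. A positive answer would be a stable form of the
Godefroy--Kalton theorem.

Small universal spaces are known for less accurate embeddings. Recall that a
Banach space has the \emph{Schur property} if its weakly null sequences are
norm null. Kalton~\cite{Ka} proved that free spaces over snowflaked metrics
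have this property, which gives Schur spaces that are universal for uniform
and coarse embeddings. In 2026 Sar\i~\cite{Sa} found a coarse Lipschitz
embedding of $c_0$ into a separable dual, and here too the optimal distortion
is~$2$. Shortly afterwards OpenAI constructed separable spaces that are
Lipschitz equivalent but not isomorphic~\cite{OA1} (see~\cite{Ta} for a pair at
Lipschitz distance one), and a separable space $Y$ with no linear copy of $c_0$
that is Lipschitz equivalent to $Y\oplus c_0$~\cite{OA2}. The last space is
bi-Lipschitz universal. However, any bound on the distortion obtained by
passing through $c_0$ is at least~$2$.

We show that the problem of~\cite{PSG} has a negative answer, however small the
permitted error. Our main result, Theorem~\ref{main}, provides \emph{one}
separable Banach space $S$ with the Schur property such that, for every
separable metric space $(M,d)$ and every nondecreasing function
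$\eta\colon(0,\infty)\to(0,\infty)$, there is a map $\varf\colon M\to S$ with
\begin{equation}\label{eq:eta}
d(x,y)-\eta\big(d(x,y)\big)\leq\norm{\varf(x)-\varf(y)}\leq d(x,y)
\qquad(x\neq y\in M)\ .
\end{equation}
The choice $\eta(t)=\vare t$ shows that $S$ is almost isometrically universal.
One may equally take $\eta(t)=\vare e^{-1/t}$. On the other hand, by
Rosenthal's theorem every infinite-dimensional closed subspace of $S$ contains
$\ell_1$.

\subsection{Notation and Definitions}

All Banach spaces are real. We write $\Lip(f)$ for the Lipschitz constant of a
map $f$. As in~\cite{BFSZ}, $c_Y(M)$ is the infimum of the distortions
$\Lip(f)\Lip(f^{-1})$ of embeddings $f$ of $M$ into $Y$, and $c_Y(\cM)$ is the
supremum of $c_Y(M)$ over the class $\cM$ of separable metric spaces. The space
$Y$ is \emph{almost isometrically universal} if $c_Y(\cM)=1$.

Throughout the paper $Z=C[0,1]$, $(z_n)$ is a dense sequence in $Z$, and
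$F_m=\{z_1,\dots,z_m\}$. Balls $B(x,r)$ are open, and the support of a function
is closed. For a real Lipschitz function $f$ on $Z$ we put
\[
\lip f(x)=\limsup_{y\to x}\frac{\abs{f(y)-f(x)}}{\norm{y-x}}\ .
\]
Restricting $f$ to line segments shows that $\Lip(f)=\sup_x\lip f(x)$. The
middle one of three real numbers is denoted by $\med(a_1,a_2,a_3)$. It lies
between the minimum and the maximum of any two of the numbers, and
\begin{equation}\label{eq:med}
\abs{\med(a_1,a_2,a_3)-\med(b_1,b_2,b_3)}\leq\max_i\abs{a_i-b_i}\ .
\end{equation}

We will use the following standard fact. If a sequence in an $\ell_1$-sum of
Banach spaces is weakly null and each of its coordinates is norm null, then the
sequence is norm null. Indeed, it would otherwise have a subsequence equivalent
to the unit vector basis of $\ell_1$. In particular, the Schur property passes
to $\ell_1$-sums.

\subsection{Finitary families and graded systems}

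By a \emph{family} we mean a non-empty set $\cF$ of real functions on $Z$ with
$\sup_{f\in\cF}\Lip(f)<\infty$. It is \emph{bounded} if also
$\sup_{f\in\cF}\norm f_\infty<\infty$. It is \emph{finitary} if each point of
$Z$ has a neighbourhood $U$ for which the set of restrictions
$\{f|_U:\,f\in\cF\}$ is finite. Subfamilies of finitary families are finitary.
So are families obtained from finitely many finitary families by pointwise
operations such as sums, products and medians.

A \emph{graded system with ratio $\theta\in(0,1)$} is a sequence
$\bL=(\cL_j)_{j\geq1}$ of finitary families such that $0\in\cL_j$, and each
$f\in\cL_j$ is $2$-Lipschitz and has its support in some ball of radius
$\theta^j$. The ball may depend on $f$. Note that
\begin{equation}\label{eq:small}
\norm f_\infty\leq2\theta^j\qquad(f\in\cL_j)\ .
\end{equation}
With a graded system we associate the set
\[
\Sigma(\bL)=\Big\{\sum_{j=1}^\infty f_j:\ f_j\in\cL_j\text{ and }
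\Lip(f_1+\dots+f_j)\leq1\text{ for all }j\Big\}\ .
\]
The series converge uniformly by~\eqref{eq:small}. Thus $\Sigma(\bL)$ is a
bounded family of $1$-Lipschitz functions. It contains every $1$-Lipschitz
member of every $\cL_j$.

\subsection{Organization of the paper}

In Section~\ref{coordinates} we show that large distances in $Z$ can be
computed to any accuracy by a finitary family of $1$-Lipschitz functions, and
small distances by a graded system. In Section~\ref{factor} we prove that
families of both kinds factor through Schur spaces, and we deduce the main
theorem. Section~\ref{applications} contains applications and some questions.

The proof of the main theorem is self-contained, but it draws on several
earlier ideas. Working along the initial segments of a dense sequence comes
from the embeddings into $c_0$ in~\cite{Ah,KL}. Gliding hump arguments with
Lipschitz functions, and the decomposition into annuli, go back to
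Kalton~\cite{Ka}. The proof of Proposition~\ref{control-finitary} follows the
pattern of the compact reduction of Aliaga, No\^us, Petitjean and
Proch\'azka~\cite{ANPP}. Flattening Lipschitz functions on small sets is used
to obtain the Schur property in~\cite{AGPP}, and localization is used to obtain
complete continuity in~\cite{OA1} (see also~\cite{Ta}). Those arguments take
place in free spaces, where every Lipschitz function is available as a
functional. We cannot allow this, since the free space over $Z$ contains $Z$
linearly~\cite{GK}. Our task is to find a class of families that computes
distances and also contains the functions produced by its own gliding hump
arguments.

\section{Low distortion coordinates}\label{coordinates}

\subsection{Approximation at a single scale}

The point of the first result is that the Lipschitz constant does not increase.

\begin{thm}\label{approx}
For every $r>0$ there is a finitary family $\cG_r$ of $1$-Lipschitz functions
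with the following property. For every $1$-Lipschitz function $f$ on $Z$ with
$\abs{f(0)}\leq1$ there exists $g\in\cG_r$ with $\norm{f-g}_\infty\leq r$.
\end{thm}

\begin{proof}
The open sets $U_n=\bigcup_{i\leq n}B(z_i,r/2)$ increase to $Z$. Given $f$,
choose $a_n\in r\bz$ with $\abs{f(z_n)-a_n}\leq r/2$. Then
$\abs{f-a_n}\leq r$ on $B(z_n,r/2)$.

We define $g$ on $U_1,U_2,\dots$ in turn, starting with $g=a_1$ on $U_1$.
Assume that $g$ has been defined on $U_{n-1}$, where it is $1$-Lipschitz and
satisfies $\abs{f-g}\leq r$. Consider its McShane extensions
\[
g_-(x)=\sup_{y\in U_{n-1}}\big(g(y)-\norm{x-y}\big)\ ,\qquad
g_+(x)=\inf_{y\in U_{n-1}}\big(g(y)+\norm{x-y}\big)\ .
\]
Both are $1$-Lipschitz on $Z$ and agree with $g$ on $U_{n-1}$. Since $f$ is
$1$-Lipschitz, we have $g_-\leq f+r$ and $g_+\geq f-r$ everywhere. On $U_n$ we
set
\[
g=\med(g_-,a_n,g_+)\ .
\]
This does not change $g$ on $U_{n-1}$, and it is $1$-Lipschitz
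by~\eqref{eq:med}. On $B(z_n,r/2)$ we have
\[
f-r\leq\min\{a_n,g_+\}\leq g\leq\max\{g_-,a_n\}\leq f+r\ .
\]
This completes the recursion and gives a $1$-Lipschitz function $g$ on $Z$ with
$\norm{f-g}_\infty\leq r$.

Let $\cG_r$ be the set of all functions so obtained. The restriction of $g$ to
$U_n$ is determined by $a_1,\dots,a_n$. Since $a_i\in r\bz$ and
$\abs{a_i}\leq1+\norm{z_i}+r$, there are only finitely many such restrictions.
Hence $\cG_r$ is finitary.
\end{proof}

\begin{rem}
The restrictions $g|_{U_n}$ form a finitely branching tree. If $K$ is its
compact space of branches, then evaluation gives a nonexpansive map
$Z\to C(K)$ which shortens distances by at most $2r$. Applying it to large
dilates of the spaces $\Delta_k$, we see from~\cite{BFSZ} that $K$ has infinite
Cantor--Bendixson index. By~\cite{PSG} it is in fact uncountable. So the
coordinates in Theorem~\ref{approx} are necessarily quite unlike those of an
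embedding into $c_0$.
\end{rem}

\begin{cor}\label{bumps}
For every $r>0$ there is a finitary family
\[
\cH_r=\{b_{x,R,r}:\,x\in Z,\ 0<R\leq1\}
\]
of nonnegative $1$-Lipschitz functions such that
$\supp b_{x,R,r}\subset B(x,R)$ and
\[
b_{x,R,r}(y)\geq R-\norm{y-x}-3r\qquad(y\in Z)\ .
\]
\end{cor}

\begin{proof}
Let $f(y)=\max\{R-\norm{y-x},0\}$, choose $g\in\cG_r$ with
$\norm{f-g}_\infty\leq r$, and put $b_{x,R,r}=\max\{g-2r,0\}$. Then
$f-3r\leq b_{x,R,r}\leq\max\{f-r,0\}$.
\end{proof}

\subsection{Small distances}

We want a single space to serve all functions $\eta$. For this reason we place
many copies of $Z$ inside $Z$, one for each sequence of accuracies.

\begin{prop}\label{system}
There exist a graded system $\bL=(\cL_j)$ consisting of $1$-Lipschitz
functions, and subsets $Z_\alpha\subset Z$, $\alpha\in\bn^\bn$, each isometric
to $Z$, with the following property. If $j\geq1$, $x,y\in Z_\alpha$ and
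$0<\norm{x-y}\leq2^{-j}$, then there is $f\in\cL_j$ with
\[
f(x)-f(y)\geq\norm{x-y}-3/\alpha_j\ .
\]
\end{prop}

\begin{proof}
Let the distance between distinct $\alpha,\beta\in\bn^\bn$ be $4\cdot2^{-i}$,
where $i$ is the first index with $\alpha_i\neq\beta_i$. With the maximum
metric, $Z\times\bn^\bn$ is separable, so it embeds isometrically into $Z$. Let
$Z_\alpha$ be the image of $Z\times\{\alpha\}$, and set
\[
\cL_j=\{0\}\cup\big\{b_{x,R,1/\alpha_j}:\,\alpha\in\bn^\bn,\ x\in Z_\alpha,\
0<R\leq2^{-j}\big\}\ .
\]
To see that $\cL_j$ is finitary, fix a ball $U$ of radius $2^{-j}$. Suppose
that two of the functions above, with centres $x\in Z_\alpha$ and
$x'\in Z_\beta$, do not vanish identically on $U$. Then
$\norm{x-x'}<4\cdot2^{-j}$, and so $\alpha_j=\beta_j$. Thus all members of
$\cL_j$ that do not vanish identically on $U$ lie in a single family $\cH_r$,
which is finitary. It follows that $\bL$ is a graded system with ratio $1/2$.

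Given $x,y$ as in the statement, take $R=\norm{x-y}$ and
$f=b_{x,R,1/\alpha_j}$. Then $f(x)\geq R-3/\alpha_j$ and $f(y)=0$.
\end{proof}

\section{Factoring through spaces with the Schur property}\label{factor}

\subsection{A criterion}

We call $\cF$ a \emph{Schur family} if there exist a separable Banach space $S$
with the Schur property, a Lipschitz map $\Psi\colon Z\to S$ with $\Psi(0)=0$,
and functionals $s_f^*\in S^*$ of norm at most $1$ such that
\[
f-f(0)=s^*_f\circ\Psi\qquad(f\in\cF)\ .
\]
The Lipschitz constant of $\Psi$ is immaterial, as the next observation shows.

\begin{prop}\label{renorm}
If $\cF$ is a Schur family of $1$-Lipschitz functions, then in the definition
one can take $\Lip(\Psi)\leq1$. In that case
\[
\sup_{f\in\cF}\abs{f(x)-f(y)}\leq\norm{\Psi(x)-\Psi(y)}\leq\norm{x-y}
\qquad(x,y\in Z)\ .
\]
\end{prop}

\begin{proof}
Let $L=\max\{1,\Lip(\Psi)\}$ and give $S$ the equivalent norm
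\[
s\mapsto\max\Big\{\norm s/L,\ \sup_{f\in\cF}\abs{s_f^*(s)}\Big\}\ .
\]
In this norm $\Psi$ is $1$-Lipschitz, and each $s_f^*$ still has norm at
most~$1$.
\end{proof}

A \emph{measure} will always mean a finitely supported signed measure
$\mu=\sum a_i\delta_{x_i}$ on $Z$. We write $\mu(f)=\sum a_if(x_i)$, and
$\norm\mu_1$ for the total variation of $\mu$. For a bounded family $\cF$ let
\[
\norm\mu_\cF=\sup_{f\in\cF}\abs{\mu(f)}\ .
\]
A collection $\fC$ of bounded families \emph{controls} $\cF$ if
$\norm{\mu_n}_\cF\to0$ for every sequence $(\mu_n)$ of measures such that
$\mu_n(g)\to0$ for each function $g\in\bigcup\fC$.

\begin{prop}\label{criterion}
Let $\fK$ be a class of bounded families, each of which is controlled by a
countable subcollection of $\fK$. Then every member of $\fK$ is a Schur family.
\end{prop}

\begin{proof}
Let $\cF\in\fK$. Adjoin to $\cF$ a countable subcollection of $\fK$ that
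controls it, do the same for each family adjoined, and so on. We obtain a
collection $\{\cF_i:\,i\in\bn\}$ with $\cF_1=\cF$ which controls each of its own
members. Choose weights $w_i>0$ with $w_1=1$ and
\[
\sum_iw_i\sup_{f\in\cF_i}\big(\norm f_\infty+\Lip(f)\big)<\infty\ .
\]
For a measure $\mu$ define
\[
T\mu=\Big(w_i\big(\mu(f)\big)_{f\in\cF_i}\Big)_{i\in\bn}
\in\Big(\bigoplus_i\ell_\infty(\cF_i)\Big)_{\ell_1}\ ,
\]
and let $S$ be the closure of the range of $T$. The map $x\mapsto T\delta_x$ is
Lipschitz, so $S$ is separable. Put $\Psi(x)=T(\delta_x-\delta_0)$. The
coordinate functionals on $\ell_\infty(\cF_1)$ provide the required $s_f^*$.

Let $(s_n)$ be weakly null in $S$, and choose measures $\mu_n$ with
$\norm{s_n-T\mu_n}\to0$. Then $(T\mu_n)$ is weakly null, and hence
$\mu_n(g)\to0$ for every $g\in\bigcup_i\cF_i$. It follows that
$\norm{\mu_n}_{\cF_i}\to0$ for every $i$. Thus each coordinate of $(T\mu_n)$ in
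the $\ell_1$-sum is norm null. Therefore $\norm{T\mu_n}\to0$, and
$\norm{s_n}\to0$.
\end{proof}

Note that the criterion asks for no bound on the Lipschitz constants that is
common to the different controlling families.

\subsection{Finitary families}

\begin{prop}\label{control-finitary}
Every bounded finitary family $\cF$ is controlled by a countable collection of
bounded finitary families.
\end{prop}

\begin{proof}
For $k,m\in\bn$ let
\[
\chi_{k,m}(x)=\med\big(0,\ 2-k\,d(x,F_m),\ 1\big)\ .
\]
This function is $k$-Lipschitz. It equals $1$ where $d(x,F_m)\leq1/k$, and $0$
where $d(x,F_m)\geq2/k$. It is nondecreasing in $m$, and
$\chi_{2k,m}\leq\chi_{k,m}$.

Given a bounded finitary family $\cE$ and $k\in\bn$, let $\cE^{(k)}$ be the set
of all functions
\begin{equation}\label{eq:humps}
\sum_{i=1}^\infty h_i\ ,\qquad
h_i=\sigma_i\,\chi_{2k,m_{i+1}}\,(1-\chi_{k,m_i})\,f_i\ ,
\end{equation}
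where $m_1<m_2<\dots$, $\sigma_i=\pm1$ and $f_i\in\cE$. If $h_i(x)\neq0$, then
\[
d(x,F_{m_{i+1}})<1/k<d(x,F_{m_i})\ .
\]
So at each point at most one summand is non-zero. The sup norms and Lipschitz
constants of the summands are bounded in terms of $k$ and $\cE$. Hence
$\cE^{(k)}$ is a bounded family.

It is also finitary. Given $x$, choose $m$ and a neighbourhood $U$ of $x$ such
that $\chi_{2k,m}=1$ on $U$ and $\cE$ has finitely many restrictions to $U$. For
$l\geq m$ we have $\chi_{k,l}=\chi_{2k,l}=1$ on $U$. Thus only the summands with
$i<m$ can be non-zero on $U$, and each of them has finitely many possible
restrictions to $U$.

Let $\fC$ be the smallest collection which contains $\cF$ and is closed under
the operations $\cE\mapsto\cE^{(k)}$ and $\cE\mapsto\chi_{k,m}\cE$ for all
$k,m$. It is countable and consists of bounded finitary families. To show that
it controls $\cF$, assume that $\mu_n(g)\to0$ for all $g\in\bigcup\fC$. For a
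bounded family $\cE$ write
\[
N(\cE)=\limsup_n\norm{\mu_n}_\cE\in[0,\infty]\ .
\]
We claim that
\begin{equation}\label{eq:tight}
\inf_mN\big((1-\chi_{k,m})\cE\big)=0\qquad(\cE\in\fC,\ k\in\bn)\ .
\end{equation}
Suppose instead that the infimum exceeds some $\delta>0$. We construct a sum of
the form~\eqref{eq:humps}, starting with $m_1=1$ and $n_0=0$. Given $m_i$,
$n_{i-1}$ and $h_1,\dots,h_{i-1}$, choose $n_i>n_{i-1}$ and $f_i\in\cE$ with
\[
\big\lvert\mu_{n_i}\big((1-\chi_{k,m_i})f_i\big)\big\rvert>\delta\ .
\]
Next choose $m_{i+1}>m_i$ so that $\chi_{2k,m_{i+1}}=1$ on the finite set
$\supp\mu_{n_i}$. Finally choose the sign $\sigma_i$ so that
$\abs{\mu_{n_i}(h_1+\dots+h_i)}>\delta$. All later summands vanish on
$\supp\mu_{n_i}$. Hence $h=\sum_ih_i\in\cE^{(k)}$ satisfies
$\abs{\mu_{n_i}(h)}>\delta$ for every $i$. This contradiction
proves~\eqref{eq:tight}.

Now suppose that $N(\cF)>0$. We have
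$N(\cE)\leq N(\chi_{k,m}\cE)+N((1-\chi_{k,m})\cE)$. So by~\eqref{eq:tight} we
can successively choose integers $p_1,p_2,\dots$ such that the products
$\pi_k=\chi_{1,p_1}\cdots\chi_{k,p_k}$ satisfy $N(\pi_k\cF)>0$ for all $k$. The
function $\pi_k$ vanishes outside the closed set
\[
A_k=\{x\in Z:\,d(x,F_{p_l})\leq2/l\text{ for all }l\leq k\}\ .
\]
The set $A=\bigcap_kA_k$ is closed and totally bounded, and hence compact.
Therefore $\cF$ has only finitely many restrictions to some open set
$U\supset A$. Any sequence $(x_k)$ with $x_k\in A_k$ is totally bounded, and so
has a cluster point, which lies in $A$. It follows that $A_k\subset U$ for some
$k$. For this $k$ the family $\pi_k\cF\in\fC$ is finite, and so
$N(\pi_k\cF)=0$. This contradiction shows that $N(\cF)=0$.
\end{proof}

\begin{thm}\label{finitary-schur}
Every finitary family $\cF$ of $1$-Lipschitz functions is a Schur family.
\end{thm}

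\begin{proof}
For bounded $\cF$ this follows from Propositions~\ref{criterion}
and~\ref{control-finitary}. In general, for $k\geq0$ and $f\in\cF$ put
\[
f_k=\med\big(-2^{k+1},\ f-f(0),\ 2^{k+1}\big)\ .
\]
Then $f_k(x)=f(x)-f(0)$ whenever $\norm x\leq2^{k+1}$. Since $f(0)$ takes only
finitely many values, $\{f_k:\,f\in\cF\}$ is a bounded finitary family. By
Proposition~\ref{renorm} there are separable Schur spaces $S_k$, $1$-Lipschitz
maps $\Psi_k\colon Z\to S_k$ with $\Psi_k(0)=0$, and functionals $s^*_{f,k}$ of
norm at most $1$ such that $f_k=s^*_{f,k}\circ\Psi_k$.

Let $(\psi_k)_{k\geq0}$ be the piecewise affine partition of unity on
$[0,\infty)$ with nodes $1,2,4,\dots$, for which $\psi_k(2^k)=1$ and $\psi_0=1$
on $[0,1]$. Then $\Lip(\psi_k)\leq2^{1-k}$, and $\psi_k$ vanishes on
$[2^{k+1},\infty)$. As $\norm{\Psi_k(x)}\leq\norm x$, the map
$x\mapsto\psi_k(\norm x)\Psi_k(x)$ is $5$-Lipschitz. At most two of these maps
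are non-zero at any point. Hence
\[
\Psi\colon Z\to\Big(\bigoplus_{k\geq0}S_k\Big)_{\ell_1}\ ,\qquad
x\mapsto\big(\psi_k(\norm x)\Psi_k(x)\big)_{k\geq0}
\]
is a $20$-Lipschitz map into a separable Schur space. The functional
$(s^*_{f,k})_{k\geq0}$ has norm at most $1$, and its value at $\Psi(x)$ is
$\sum_k\psi_k(\norm x)f_k(x)=f(x)-f(0)$.
\end{proof}

\subsection{Graded systems}

Humps that live at different scales need not have disjoint supports, so their
slopes may add up. To prevent this we will flatten the sum of the earlier humps
on the small balls that carry the next one. The corrections again come from a
graded system, whose ratio is the square root of the original ratio.

\begin{prop}\label{control-graded}
For every graded system $\bL$ there is a graded system $\bL'$ such that
$\Sigma(\bL)$ is controlled by $\Sigma(\bL')$ together with countably many
bounded finitary families.
\end{prop}

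\begin{proof}
Let $\bL=(\cL_j)$ have ratio $\theta$, and put $\tau=\sqrt\theta$. We define
$\cL_j'$ by recursion on $j$. Consider all functions of the form
\begin{equation}\label{eq:new}
\pm\tfrac14f+\med\big(-4\tau^jb,\ q-G,\ 4\tau^jb\big)\ ,
\end{equation}
where
\[
f\in\cL_j\ ,\quad b\in\cH_{\theta^j}\ ,\quad
G\in\cL_1'+\dots+\cL_{j-1}'\ ,\quad q\in\theta^j\bz\ ,\quad
\abs q\leq\frac2{1-\tau}\ .
\]
(For $j=1$ we take $G=0$.) Let $\cL_j'$ consist of those that are $2$-Lipschitz
and have their support in a ball of radius $\tau^j$. Each ingredient
of~\eqref{eq:new} ranges over a finitary family, so $\cL_j'$ is finitary. Taking
$f$, $G$ and $q$ equal to zero shows that $0\in\cL_j'$. Thus $\bL'=(\cL_j')$ is
a graded system with ratio $\tau$.

By Proposition~\ref{control-finitary} there is a countable collection of
bounded finitary families that controls every $\cL_j$. It therefore suffices to
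prove the following statement. If $\delta>0$ and the measures $\mu_n$ satisfy
\begin{equation}\label{eq:assume}
\lim_n\norm{\mu_n}_{\cL_j}=0\ \text{ for all }j\qquad\text{and}\qquad
\limsup_n\norm{\mu_n}_{\Sigma(\bL)}>9\delta\ ,
\end{equation}
then there is $H\in\Sigma(\bL')$ with $\abs{\mu_n(H)}>\delta$ for infinitely
many $n$.

Fix $J_0\geq1$ with $\sum_{j>J_0}4\tau^j\leq\frac12$, and put
$\vare_j=\sum_{J_0<l\leq j}4\tau^l$. We will choose $h_j\in\cL_j'$ so that the
partial sums $H_j=h_1+\dots+h_j$ satisfy
\begin{equation}\label{eq:invariant}
\Lip(H_j)\leq\tfrac12+\vare_j\leq1\ .
\end{equation}
Then $H=\sum_jh_j$ will belong to $\Sigma(\bL')$. Set $h_j=0$ for $j\leq J_0$.
The other terms are chosen in rounds, each consisting of four steps. Assume that
$h_1,\dots,h_J$ have been chosen for some $J\geq J_0$.

\smallskip
\emph{Step 1: finding a hump.} By~\eqref{eq:assume} we can find $n$, larger
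than the indices used in earlier rounds, and an element $\sum_jf_j$ of
$\Sigma(\bL)$, written as in the definition, such that
\[
\sum_{j\leq J}\norm{\mu_n}_{\cL_j}<\delta\qquad\text{and}\qquad
\Big\lvert\mu_n\Big(\sum_jf_j\Big)\Big\rvert>9\delta\ .
\]
For $j\geq J$ put $g_j=\sum_{J<l\leq j}f_l$. This function is $2$-Lipschitz,
being a difference of two partial sums. Choose $J'>J$ with
$\abs{\mu_n(g_{J'})}>8\delta$. For $J<j\leq J'$ choose a ball
$B_j=B(c_j,\theta^j)$ containing $\supp f_j$.

\smallskip
\emph{Step 2: flattening.} Starting with $G_J=H_J$, we construct functions
$G_j\in\cL_1'+\dots+\cL_j'$, $J<j\leq J'$, such that
\begin{equation}\label{eq:flat}
G_j\text{ is constant on }B_j\qquad\text{and}\qquad
\lip G_j\leq\lip G_{j-1}+4\tau^j\ \text{ on }Z\ .
\end{equation}
Together with~\eqref{eq:invariant} for $H_J$, this gives
$\Lip(G_j)\leq\frac12+\vare_j\leq1$.

Given $G_{j-1}$, choose $q\in\theta^j\bz$ with
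$\abs{q-G_{j-1}(c_j)}\leq\theta^j$. Applying~\eqref{eq:small} to $\bL'$, we get
$\abs q\leq\frac{2\tau}{1-\tau}+1\leq\frac2{1-\tau}$. Put
$w=4\tau^jb_{c_j,\tau^j,\theta^j}$ and
\[
e_j=\med(-w,\ q-G_{j-1},\ w)\ ,
\]
and define
\[
G_j=G_{j-1}+e_j=\med(G_{j-1}-w,\ q,\ G_{j-1}+w)\ .
\]
Since $\Lip(w)\leq4\tau^j$, the inequality in~\eqref{eq:flat} follows
from~\eqref{eq:med}. By Corollary~\ref{bumps} and the inequality
$4\tau^j\leq\frac12$, on $B_j$ we have
\[
w\geq4\tau^j(\tau^j-4\theta^j)=4\theta^j(1-4\tau^j)\geq2\theta^j
\geq\abs{q-G_{j-1}}\ .
\]
Hence $G_j=q$ on $B_j$, which proves~\eqref{eq:flat}. The function $e_j$ has
the form~\eqref{eq:new} with $f=0$. It is a difference of two $1$-Lipschitz
functions, and its support lies in $B(c_j,\tau^j)$. Thus $e_j\in\cL_j'$, and so
$G_j\in\cL_1'+\dots+\cL_j'$.

\smallskip
\emph{Step 3: adding the hump.} Choose $\sigma=\pm1$ so that
\begin{equation}\label{eq:gain}
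\big\lvert\mu_n\big(G_{J'}+\tfrac\sigma4g_{J'}\big)\big\rvert
\geq\tfrac14\abs{\mu_n(g_{J'})}>2\delta\ .
\end{equation}
For $J<j\leq J'$ set $h_j=e_j+\frac\sigma4f_j$, so that
$H_j=G_j+\frac\sigma4g_j$. To verify~\eqref{eq:invariant}, fix $x\in Z$. If
$x\in B_l$ for some $J<l\leq j$, then $\lip G_l(x)=0$. So~\eqref{eq:flat} gives
$\lip G_j(x)\leq\vare_j$, and hence $\lip H_j(x)\leq\vare_j+\frac12$. Otherwise
$g_j$ vanishes in a neighbourhood of $x$, and
$\lip H_j(x)=\lip G_j(x)\leq\frac12+\vare_j$. This
proves~\eqref{eq:invariant}.

In particular, $h_j=H_j-H_{j-1}$ is $2$-Lipschitz. It has the
form~\eqref{eq:new}, and its support lies in $B(c_j,\tau^j)$. Hence
$h_j\in\cL_j'$.

\smallskip
\emph{Step 4: leaving a gap.} Choose $J''>J'$ with
$\norm{\mu_n}_1\sum_{j>J''}2\tau^j<\delta$, and set $h_j=0$ for
$J'<j\leq J''$. The next round begins with $J''$ in place of $J$.

\smallskip
Whatever is chosen in later rounds, \eqref{eq:small} applied to $\bL'$ gives
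$\abs{\mu_n(H-H_{J'})}<\delta$. By~\eqref{eq:gain} it follows that
$\abs{\mu_n(H)}>\delta$. Each round supplies a new index $n$ with this
property, and the proof is complete.
\end{proof}

\begin{thm}\label{graded-schur}
For every graded system $\bL$, the family $\Sigma(\bL)$ is a Schur family.
\end{thm}

\begin{proof}
Let $\fK$ consist of all bounded finitary families and all families of the form
$\Sigma(\bL)$. By Propositions~\ref{control-finitary}
and~\ref{control-graded}, it satisfies the hypothesis of
Proposition~\ref{criterion}.
\end{proof}

\subsection{The universal space}

\begin{thm}\label{main}
There is a separable Banach space $S$ with the Schur property such that, for
every separable metric space $(M,d)$ and every nondecreasing function
$\eta\colon(0,\infty)\to(0,\infty)$, there exists $\varf\colon M\to S$ with
\[
d(x,y)-\eta\big(d(x,y)\big)\leq\norm{\varf(x)-\varf(y)}\leq d(x,y)
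\qquad(x\neq y\in M)\ .
\]
In particular, $S$ is almost isometrically universal.
\end{thm}

\begin{proof}
Let $\bL$ and $(Z_\alpha)$ be as in Proposition~\ref{system}. By
Theorems~\ref{graded-schur} and~\ref{finitary-schur}, $\Sigma(\bL)$ and the
families $\cG_{1/m}$, $m\geq1$, are Schur families. Let
$\Psi_0\colon Z\to S_0$ and $\Psi_m\colon Z\to S_m$, respectively, be the
$1$-Lipschitz maps given for them by Proposition~\ref{renorm}. The space
\[
S=S_0\oplus_\infty\Big(\bigoplus_{m\geq1}S_m\Big)_{\ell_1}
\]
is separable and has the Schur property.

Given $M$ and $\eta$, choose $m\in\bn$ and $\alpha\in\bn^\bn$ with
\[
2/m\leq\eta(1/2)\qquad\text{and}\qquad
3/\alpha_j\leq\eta(2^{-j-1})\ \text{ for all }j\geq1\ .
\]
Since $Z_\alpha$ is isometric to $C[0,1]$, we may assume that
$M\subset Z_\alpha$. Define
\[
\varf\colon M\to S_0\oplus_\infty S_m\subset S\ ,\qquad
x\mapsto\big(\Psi_0(x),\Psi_m(x)\big)\ .
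\]
This map is $1$-Lipschitz. For the lower bound, let $x,y\in M$ and
$t=\norm{x-y}>0$.

If $t>1/2$, apply Theorem~\ref{approx} to the function
$z\mapsto\norm{z-x}-\norm x$. We obtain $g\in\cG_{1/m}$ with
$g(y)-g(x)\geq t-2/m$. Hence
\[
\norm{\Psi_m(x)-\Psi_m(y)}\geq t-2/m\geq t-\eta(t)\ .
\]
If $t\leq1/2$, choose $j\geq1$ with $2^{-j-1}<t\leq2^{-j}$. Since
$\cL_j\subset\Sigma(\bL)$, Proposition~\ref{system} yields
\[
\norm{\Psi_0(x)-\Psi_0(y)}\geq t-3/\alpha_j\geq t-\eta(t)\ .
\]
This proves the first assertion. For $\eta(t)=\vare t$ with $0<\vare<1$, the
distortion of $\varf$ is at most $(1-\vare)^{-1}$.
\end{proof}

\section{Applications and open problems}\label{applications}

For an infinite-dimensional Banach space $E$, let $D(E)$ be the infimum of
$c_Y(\cM)$ over all Banach spaces $Y$ with no subspace isomorphic to $E$. Thus
$D(E)$ is the distortion below which universality forces a linear copy of $E$.
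The problem of Proch\'azka and S\'anchez-Gonz\'alez asks whether
$D(C[0,1])\geq2$, or at least $D(c_0)\geq2$. Both inequalities are false.

\begin{cor}\label{threshold}
If $E$ fails the Schur property, then $D(E)=1$, and the infimum is attained.
This applies to $c_0$, $C[0,1]$, $L_1[0,1]$ and every infinite-dimensional
reflexive space. By contrast, $D(\ell_1)=2$.
\end{cor}

\begin{proof}
The Schur property passes to subspaces, so the first assertion follows from
Theorem~\ref{main}. The last one was already known: $c_Y(\cM)<2$ implies that
$Y$ contains $\ell_1$ by~\cite{PSG}, while $c_{c_0}(\cM)=2$ by~\cite{Ah,KL}.
\end{proof}

We next determine exactly which errors are compatible with linearization. Let
$\eta\colon(0,\infty)\to[0,\infty)$ be nondecreasing, with the value $0$ now
allowed. Call a Banach space \emph{$\eta$-universal} if every separable metric
space admits a map into it that satisfies~\eqref{eq:eta}.

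\begin{cor}\label{dichotomy}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every $\eta$-universal space contains $C[0,1]$ linearly
isometrically.
\item[(ii)] No $\eta$-universal space has the Schur property.
\item[(iii)] $\eta(t)=0$ for some $t>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{main}.
Dutrieux and Lancien~\cite{DL} constructed a compact metric space $K_0$ such
that any Banach space containing $K_0$ isometrically contains every separable
Banach space linearly isometrically. Assume (iii), and rescale $K_0$ to have
diameter at most $t$. On the rescaled space a map satisfying~\eqref{eq:eta} is
an isometry. Scaling back, we see that every $\eta$-universal space contains
$K_0$ isometrically, and (i) follows.
\end{proof}

As we recalled in the introduction, the problem of~\cite{PSG} has a positive
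answer for $C(K)$-spaces. This does not extend to spaces whose local structure
is arbitrarily close to that of a $C(K)$-space.

\begin{cor}
For every $\lambda>1$, the space in Theorem~\ref{main} can be chosen to be an
$\mathcal L_{\infty,\lambda}$-space.
\end{cor}

\begin{proof}
Bourgain and Pisier~\cite{BP} proved that every separable Banach space embeds
linearly isometrically into a separable $\mathcal L_{\infty,\lambda}$-space in
such a way that the quotient has the Schur property. Let $Y\supset S$ be such a
space. A weakly null sequence in $Y$ is norm null in $Y/S$. It therefore differs
by a norm null sequence from a weakly null sequence in $S$, and so it is norm
null.
\end{proof}

\begin{rem}
The Schur property cannot be replaced by the Radon--Nikod\'ym property in
Theorem~\ref{main}. Indeed, a bi-Lipschitz embedding of $c_0$ into a space with
the latter property would have a point of G\^ateaux differentiability
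(see~\cite[Chapters 6 and 7]{BL}). The derivative would be a linear embedding
of $c_0$, which is impossible.
\end{rem}

We end with three questions. The first concerns the spaces not covered by
Corollary~\ref{threshold}.

\begin{qn}
Which Schur spaces $E$ satisfy $D(E)>1$? Can $D(E)$ lie strictly between $1$
and $2$?
\end{qn}

The space $c_0$ is universal with distortion $2$ and has an unconditional
basis. Our construction gives no information about unconditionality.

\begin{qn}
Is there a Banach space $Y$ with an unconditional basis such that
$c_Y(\cM)<2$?
\end{qn}

Finally, the results of~\cite{OA2,Ta} suggest looking for a surjective version
of Theorem~\ref{main}.

\begin{qn}
Are there a Schur space $S$ and a Banach space $Y$ containing $C[0,1]$ such
that, for every $\vare>0$, some bijection from $Y$ onto $S$ has distortion at
most $1+\vare$?
\end{qn}

\end{document}
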